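# Legendrian knots are not determined by their contact surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct pairs of Legendrian knots in the standard contact 3-sphere that are not Legendrian isotopic, although their contact $r$-surgeries are contactomorphic for every nonzero rational $r$ and every tight structure on the surgery torus. The two knots have the same smooth type, the same classical invariants, and equivalent Stein traces. So a Legendrian knot need not have any characterizing slope, in contrast to Lackenby's theorem for smooth knots. This answers two questions of Casals, Etnyre and Kegel.

## 1. Introduction

Let $K$ be an oriented Legendrian knot in $(S^3,\xi_{st})$. For $r\in\mathbb Q\setminus\{0\}$, contact $r$-surgery replaces a standard neighbourhood of $K$ by a tight solid torus $N$ whose meridian has slope $r$ relative to the contact framing. For each $r$ there are finitely many such *surgery tori* $N$, and we write $K(N)$ for the result. The slope $r$ is *characterizing* if the collection of $r$-surgeries determines the unoriented Legendrian isotopy class of $K$.

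**Previous results.** Every smooth knot has infinitely many characterizing slopes, by Lackenby [La]. For Legendrian knots the following was known.

- Etnyre [Et] found distinct Legendrian knots in $S^3$ with the same $(+1)$-surgery, and distinct knots in other manifolds with the same $(-1)$-surgery.
- Casals, Etnyre and Kegel [CEK] found infinite families with equivalent Stein traces, distinguished by their smooth types. They also found smoothly isotopic knots sharing all surgeries with $r\notin[-1,0]$.
- Kegel and Piccirillo [KP] found distinct knots sharing both their $(+1)$- and $(-1)$-surgeries.
- In the other direction, negative surgeries distinguish many knots with the same classical invariants [BEE, WZ, LWZ]. Li and Zhang [LZ] showed that smooth characterizing slopes give contact characterizing slopes for knots determined by their classical invariants.

Question 5.1 of [CEK] asks whether distinct Legendrian knots with the same smooth type and classical invariants can have equivalent Stein traces, or just contactomorphic $(-1)$-surgeries. Question 5.5 asks whether every Legendrian knot has a characterizing slope. We answer both.

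**Theorem.** *There are infinitely many smooth knot types each of which contains oriented Legendrian knots $K,K'\subset(S^3,\xi_{st})$ with the following properties.*

1. *Both are smoothly slice, with $\mathrm{tb}=-1$ and $\mathrm{rot}=0$. In particular, both have maximal $\mathrm{tb}$.*
2. *For every $r\neq0$ and every surgery torus $N$ of slope $r$, there is a coorientation-preserving contactomorphism $K(N)\cong K'(N)$.*
3. *The Stein traces of $K$ and $K'$ are Weinstein deformation equivalent.*
4. *No diffeomorphism of $S^3$ preserving $\xi_{st}$ carries $K$ to $K'$, even if it may reverse the coorientation or the orientation of the knot.*

Thus Question 5.1 has a positive answer and Question 5.5 a negative one. No invariant of the surgered contact manifolds can classify Legendrian knots, even if all slopes are used at once. The proof is an existence argument and does not produce an explicit front.

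**Method.** Two Legendrian fibres of an $S^1$-invariant contact structure that border a common region share a transverse neighbourhood of nearly maximal thickness. If this happens for regions of both signs, they share all their surgeries (§3). The two Legendrian divides of a convex Heegaard torus of $S^3$ have this property, but they are isotopic.

We obstruct the isotopy by placing slice satellites of large torus knots on both sides of the torus. We then absorb these satellites into the knot by connected sums along nonseparating spheres (§4). Finally we cancel the resulting $S^1\times S^2$ summands, in a way compatible with both signs (§5). The knots are distinguished by convex surface theory (§6).

Several ideas come from elsewhere. Dynnikov and Shastin [DS] showed that Legendrian knots cobounding an annulus that induces their contact framings need not be isotopic. Our slice pattern adapts the non-uniformly thick knots of Yasui [Ya] and McCullough [Mc]. Lemma 3.2(b) is a local form of Gompf's contactomorphism of $S^1\times S^2$ [Go], and §5.1 uses the loops of torus knots studied by Kálmán [Kál]. The slope computations in §6.3 follow the methods of [EH3, CEM].

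## 2. Conventions and quoted results

Contactomorphisms preserve coorientations. An *equivalence* is a diffeomorphism that only preserves the plane field. A solid torus is *standard* if it is tight and has convex boundary with two longitudinal dividing curves. Slopes are meridian over longitude, and $S_\pm$ denotes stabilization.

We freely use convex surface theory [H1], the JSJ decomposition, hyperbolic Dehn filling, and the bound $\mathrm{tb}\le-1$ for slice knots [Ru]. We also use Eliashberg's theorems that $S^3$ has a unique tight contact structure and that its contactomorphism group is connected [El]. The remaining inputs are these.

**(F1) Solid tori** [H1, EH1]. A standard solid torus is unique up to contactomorphism. It is the standard neighbourhood of a Legendrian core, and all Legendrian cores with that framing are Legendrian isotopic in it. A tight solid torus of slope $s$ contains concentric convex solid tori with two dividing curves of every rational slope $\le s$, and none of larger slope. Intermediate slopes are realized between two nested ones. An unknotted convex solid torus in $(S^3,\xi_{st})$ has negative slope.

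**(F2) Discretization** [Co, H2]. Smoothly isotopic convex surfaces, closed or with fixed Legendrian boundary, are joined by a finite sequence of convex surfaces in which consecutive terms cobound a product and differ by at most one bypass.

**(F3) Stabilization** [FT, DG]. Smoothly isotopic oriented Legendrian links in a contact 3-manifold become Legendrian isotopic after stabilizations.

Suppose in addition that the manifold is irreducible, $\xi$ is trivialized, and the links are isotopic as framed links. A self-isotopy in such a manifold cannot change a framing [Ch], so corresponding components need the same total number of stabilizations. Hence their rotation numbers differ by even integers. If the rotation numbers agree, the same stabilizations work on both links.

**(F4) Connected sums** [EH2]. A sphere that decomposes a Legendrian knot in a tight manifold as a smooth connected sum can be perturbed to a standard convex sphere. Cutting along it and capping with standard ball–arc pairs exhibits the knot as a Legendrian connected sum, and the resulting manifolds are tight. The sum is well defined, $\mathrm{tb}+1$ is additive, and the unknot with $\mathrm{tb}=-1$ is a unit.

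These constructions take place near the sphere, so they also apply to nonseparating spheres. Additivity then holds when the linking numbers of the summands vanish.

**(F5) Uniform thickness** [EH3]. A solid torus in $(S^3,\xi_{st})$ whose core is a negative torus knot lies in a concentric standard solid torus.

**(F6) Hyperbolic imitations** [Kaw]. Let $a\cup b$ be a two-component link in a compact connected oriented 3-manifold $Y$ with torus boundary. There is a link $a^*\cup b^*\subset Y$ with hyperbolic exterior such that $(Y,a^*)\cong(Y,a)$ and $(Y,b^*)\cong(Y,b)$.

**(F7) Arc index** [DP]. The arc index of a knot $J$ equals $-\overline{\mathrm{tb}}(J)-\overline{\mathrm{tb}}(\text{mirror of }J)$, where $\overline{\mathrm{tb}}$ is the maximal Thurston–Bennequin number.

Let the circle act on $S^3\subset\mathbb C^2$ by $(e^{i\theta}z_1,e^{-i\theta}z_2)$. This action preserves the standard contact form, which evaluates on its generator as $|z_1|^2-|z_2|^2$. The quotient is $S^2$. The fibres over the equator are Legendrian unknots with $\mathrm{tb}=-1$, and the Reeb flow rotates the equator. So three equatorial fibres form the 3-copy of the standard unknot, and they have a cyclic order. Mishachev [Mis] proved that only cyclic permutations of this oriented link are realized by Legendrian isotopies.

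**Lemma 2.1.** *An equivalence of $S^3$ carrying three labelled equatorial fibres to three labelled equatorial fibres preserves their cyclic order if and only if it preserves the coorientation.*

*Proof.* Complex conjugation reverses both the coorientation and the cyclic order, so it suffices to treat a contactomorphism. Since the linking numbers are nonzero, it preserves the orientations of all three fibres or of none. In the latter case compose it with $(z_1,z_2)\mapsto(z_2,z_1)$, which reverses each equatorial fibre. The result is contact isotopic to the identity, and Mishachev's theorem applies. ∎

## 3. Adjacent knots and torus twists

Let $D$ be a disc, and let $V=D\times S^1$ carry a contact form $f\,d\theta+\beta$ with $f$ and $\beta$ pulled back from $D$. The fibres over zeros of $f$ are Legendrian, with the product framing. Orient them by $\partial_\theta$.

Suppose an arc in the interior of $D$ joins two zeros $\ell,\ell'$ of $f$, and that $\pm f>0$ on the interior of the arc. We then call the fibres over $\ell$ and $\ell'$ **$\pm$-adjacent in $V$**. We use the same term when $V$ is embedded in a larger contact manifold. A *slide* is a diffeomorphism $\psi\times\mathrm{id}$, supported in the interior of $V$, with $\psi(\ell')=\ell$.

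**Proposition 3.1.** *For each surgery torus $N$ there is a sign $\varepsilon$ with the following property. If $K$ and $K'$ are $\varepsilon$-adjacent in $V\subset Y$, there is a contactomorphism $K(N)\to K'(N)$ equal to the identity outside $V$.*

*Proof.* Measure slopes against the contact framing. Since $r\ne0$, the solid torus $N$ contains a boundary-parallel convex torus with two dividing curves of slope $-1/n$, for some $n\ge2$. Write $N=E\cup N_0$, where the collar $E$ is a basic slice with slopes $-1/n$ and $0$.

Let $K,K'$ be $\pm$-adjacent, and let $\Omega$ be the component of $\{\pm f>0\}\cap\operatorname{int}D$ containing the interior of the arc. Over $\Omega$ the contact structure is $\ker(d\theta+\beta/f)$. The area form
$$d(\beta/f)=f^{-2}\,(f\,d\beta+\beta\wedge df)$$
gives infinite area to the part of $\Omega$ in any neighbourhood of $\ell$ or $\ell'$.

Choose small disjoint discs about $\ell$ and $\ell'$. Their preimages $\nu,\nu'$ are standard neighbourhoods of $K,K'$. Inside these discs choose closed discs $\Delta,\Delta'\subset\Omega$ of the same large area. By Moser's argument, a compactly supported Hamiltonian isotopy of $\Omega$ carries $\Delta$ to $\Delta'$. It lifts to an equivariant contact isotopy supported in $V$.

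The tube $\Delta\times S^1$ is a standard neighbourhood of a transverse fibre. If the area is large enough, it contains a linearly foliated torus of slope $-1/n$. Perturb this to a convex torus with two dividing curves, bounding a solid torus $W\subset\nu$. The contact isotopy carries $W$ to some $W'\subset\nu'$, preserving longitudes and meridians.

Both $\nu\setminus W$ and $\nu'\setminus W'$ are basic slices with slopes $-1/n$ and $0$. Their signs are determined by the relative Euler classes of $W$ and $W'$ on meridian discs, so they agree. This Euler number is $\pm(n-1)\neq0$. It takes opposite values for $f>0$ and $f<0$, because the core of the tube is positively transverse in one case and negatively transverse in the other.

Choose $\varepsilon$ so that these slices have the sign of $E$. Then
$$K(N)\cong(Y\setminus W)\cup N_0\cong(Y\setminus W')\cup N_0\cong K'(N).\qquad∎$$

The *twist* along a torus $T$ in the direction $w\in H_1(T)$ is the diffeomorphism $(x,t)\mapsto(x+tw,t)$ of a collar $T\times[0,1]$. Suppose a circle acts by contactomorphisms near a solid torus and preserves it. Cutting off the Hamiltonian in an outer collar and flowing for one period gives a contactomorphism supported in that collar. Smoothly, it is the twist in the orbit direction.

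**Lemma 3.2.**

(a) *Every twist along a boundary torus of a basic slice is isotopic to a contactomorphism supported in the slice.*

(b) *A standard solid torus $U$ contains a concentric standard solid torus $U_0$ of smaller slope with the following property. There is a contactomorphism $\rho$ of $U\setminus U_0$, smoothly isotopic to the identity rel boundary, such that*
$$\mathrm{rot}(\rho\Lambda)-\mathrm{rot}(\Lambda)=2\,\Lambda\cdot\partial U$$
*for each Legendrian knot $\Lambda$ in any contact manifold with trivialized $\xi$ that contains $U\setminus U_0$.*

*Proof.* (a) A basic slice contains a layer $T^2\times[y_0,y_1]$ with contact form $dz-y\,dx$. The map
$$(x,z,y)\mapsto\bigl(x+h'(y),\;z+yh'(y)-h(y),\;y\bigr)$$
preserves this form. If $h=0$ near $y_0$ and $h=ay-b$ near $y_1$, it is the twist in direction $(a,b)$.

(b) Choose concentric solid tori $U\supset T_+\supset T_-\supset U_0$, where $T_\pm$ is a rotationally symmetric tube about a positively or negatively transverse core. Rotate $T_\pm$ once in the direction of a fixed meridian and cut off. This gives contactomorphisms $\rho_\pm$, each of which is smoothly the same meridional twist.

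Trivialize $\xi$ over $U$. Along the core, one rotation turns $\xi$ by a positive full turn and the other by a negative full turn. Hence $\rho_+$ and $\rho_-$ change the rotation number of an arc crossing $U\setminus U_0$ by $1$ and $-1$, in some order. Take $\rho$ to be $\rho_+\rho_-^{-1}$ or its inverse. Since $\rho$ is isotopic to the identity rel boundary, its effect on rotation numbers does not depend on the trivialization. ∎

## 4. A pair of knots in $\#^4S^1\times S^2$

### 4.1 Two fibres and five hooks

Let $\Sigma_1$ be a copy of the standard $S^3$ with the circle action of §2. Take four equally spaced equatorial fibres in the cyclic order
$$L,\ C_1,\ L',\ C_2.$$
Let $\nu,\nu_1,\nu',\nu_2$ be small invariant standard neighbourhoods of them. Let $\iota$ be the Reeb flow map carrying $(\nu',L')$ to $(\nu,L)$.

Join the images of $L$ and $L'$ in $S^2$ by a half great circle through the $\pm$ pole. Let $D_\pm$ be a disc neighbourhood of this arc whose preimage $V_\pm$ contains $\nu\cup\nu'$ in its interior and misses $\nu_1\cup\nu_2$. Then $L$ and $L'$ are $\pm$-adjacent in $V_\pm$.

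Choose trivializations $V_\pm=D_\pm\times S^1$ that agree on $\nu\cup\nu'$ and in which $\iota|_{\nu'}$ preserves the $S^1$ coordinate. Choose disjoint intervals $I_1,\dots,I_5\subset S^1$, and call the sets $D_\pm\times I_j$ *slabs*.

Let $O\subset S^3$ be the unknot with $\mathrm{tb}=-1$. Let $B$ be a standard ball meeting $O$ in an arc, and let $m\subset B$ be a Legendrian meridian of $O$ with $\mathrm{tb}=-1$. For $c\ge1$, let $H_0\subset B$ be a small standard neighbourhood of $S_+^cS_-^c(m)$, lying inside a standard neighbourhood of $m$.

Embed a copy $B_j$ of $B$ in the part of $\nu$ inside the $j$-th slab, with $O\cap B$ going to $L\cap B_j$. The resulting copies $H_j$ of $H_0$ are the *hooks*. Put $H=\bigcup_{j=1}^5 H_j$, $H_j'=\iota^{-1}(H_j)$ and $H'=\iota^{-1}(H)$.

**Lemma 4.1.** *For some $c$, there are contactomorphisms $h_\pm$ supported in $V_\pm$, and solid tori $V_\pm^*\subset V_\pm\setminus H$, such that:*

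1. *$h_\pm=\iota$ on $H'$;*
2. *$L$ and $h_\pm(L')$ are $\pm$-adjacent in $V^*_\pm$;*
3. *for suitable slides $t_\pm$ in $V_\pm^*$ taking $h_\pm(L')$ to $L$, the map $(t_-h_-)^{-1}(t_+h_+)$ is isotopic to a product of twists along $\partial\nu'$, $\partial\nu_1$, $\partial\nu_2$ and the $\partial H'_j$. The isotopy preserves $L'$ and fixes $H'\cup\nu_1\cup\nu_2$.*

*Proof.* Fix a sign and omit it. Let $V^0\subset\operatorname{int}V$ be a slightly smaller invariant solid torus. In the $j$-th slab choose a Legendrian knot $w_j$ outside $V^0$ and parallel to $\partial D\times\{\mathrm{pt}\}$.

Within the slab, $w_j$ is smoothly isotopic to the copy $m_j$ of $m$ in the complement of $L$, and to $\iota^{-1}(m_j)$ in the complement of $L'$. By (F3), a single stabilization of $w_j$ (of sufficiently high order) is Legendrian isotopic, in these two complements, to stabilizations of $m_j$ and $\iota^{-1}(m_j)$. Comparing $\mathrm{tb}$ and $\mathrm{rot}$ in $\Sigma_1$ shows that these last two stabilizations are the same. After stabilizing further, we may take both to be $S_+^cS_-^c$, with one $c$ for all $j$ and both signs.

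Isotopy extension and uniqueness of standard neighbourhoods now give contactomorphisms $u,u'$ supported in the slabs. The map $u$ is the identity near $L$, the map $u'$ is the identity near $L'$, and
$$u\iota=u'\ \text{ on }H',\qquad u(H)\cap V^0=\emptyset.$$
Set $h=u^{-1}u'$ and $V^*=u^{-1}(V^0)$. This proves (1) and (2).

Choose a slide $t^0$ in $V^0$ that equals $\iota$ on $\nu'$, and put $t=u^{-1}t^0u$. Then $th=t^0e$, where
$$e=(t^0)^{-1}u^{-1}t^0u'.$$
The map $e$ is supported in the slabs, and is the identity on $H'$ and near $L'$. A slab with $H_j'$ and a neighbourhood of $L'$ removed is $T^2\times I$. Hence $e$ is isotopic to a product of twists along the $\partial H_j'$.

Finally, $(t_-^0)^{-1}t^0_+$ is equivariant and is the identity on $\nu'\cup\nu_1\cup\nu_2$. The complement of these three solid tori is the product of a pair of pants with $S^1$. So this map is isotopic to a product of twists along the three boundary tori. This proves (3). ∎

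Fix such a $c$.

### 4.2 A slice pattern

Take $U_0\subset U$ as in Lemma 3.2(b). Form the contact connected sum
$$S^3\,\#\,U\,\#\,(S^1\times S^2),$$
using balls inside $H_0\subset S^3$ and inside $U_0\subset U$.

Apply (F6) in $S^3\#U_0\#(S^1\times S^2)$ to $O\cup(S^1\times\mathrm{pt})$. The first component of the new link bounds a disc, so after an isotopy it is $O$. Call the second component $\Theta$. Since $S^3\setminus H_0$ is a smooth tubular neighbourhood of $O$, we may isotope $\Theta$ off it and make $\Theta$ Legendrian.

Let $Z$ be the result of Legendrian surgery on $\Theta$ in $H_0\#U\#(S^1\times S^2)$. Its boundary is $\partial H_0\sqcup\partial U$, and it contains $U\setminus U_0$ as a collar. Put
$$\widehat U=(S^3\setminus H_0)\cup Z,$$
and let $R\subset\widehat U$ be the image of $O$.

Smoothly, $\Theta$ cancels the $S^1\times S^2$ summand for every integer framing. So $\widehat U$ is a solid torus with the same meridian as $U$, and $R$ is null-homologous in it. By stabilizing $\Theta$ sufficiently often, we arrange that the exterior of $R$ in $\widehat U$ is hyperbolic.

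If $U$ is embedded in $\partial B^4$, replacing it by $\widehat U$ amounts to attaching a smoothly cancelling pair of handles, and $R$ bounds a disc in the original ball. So $R$ is slice under every embedding of $\widehat U$ in $S^3$. If $U$ is embedded as a standard neighbourhood, the handles are Weinstein and the disc can be taken Lagrangian. Therefore $\widehat U$ is tight, hence standard, and $\mathrm{tb}(R)=-1$. We identify $\widehat U$ with $U$ by (F1).

**Lemma 4.2.** *There is an integer $d\ge1$ with the following property. Give the smooth solid torus $\widehat U$ a standard contact structure of slope at most $-d$, measured against its original contact longitude. Then the knot type of $R$ has no Legendrian representative with $\mathrm{tb}=-1$.*

*Proof.* Embed $\widehat U$ as an unknotted solid torus in $S^3$, with its original contact longitude having framing $n$. Let $R_n$ be the image of $R$.

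The exteriors of the $R_n$ are Dehn fillings of one hyperbolic manifold along distinct slopes. Their volumes approach its volume strictly from below, so each knot type occurs only finitely often. Hence the arc index of $R_n$ tends to infinity.

Fix a Legendrian realization of the mirror pattern in a standard solid torus. For $n\geq1$, embedding this torus as the neighbourhood of an unknot with $\mathrm{tb}=-n$ realizes the mirror of $R_n$. Its $\mathrm{tb}$ is independent of $n$, because the pattern is null-homologous. By (F7), it follows that $\overline{\mathrm{tb}}(R_n)\to-\infty$ as $n\to+\infty$.

Now suppose $R$ has a representative with $\mathrm{tb}=-1$ for slope $-k$. Embedding that solid torus as the neighbourhood of $O$ gives a Legendrian $R_{k-1}$ with $\mathrm{tb}=-1$. This is impossible for large $k$. ∎

Fix such a $d$.

### 4.3 The pairs $(M,K_0)$ and $(M',K_0')$

Let $\Sigma_2$ be a second standard $S^3$, with three equatorial fibres $C_3,C_4,C_5$ and disjoint standard neighbourhoods $\nu_3,\nu_4,\nu_5$. This sphere serves only to exclude equivalences that reverse the coorientation.

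For $j=1,\dots,5$ choose coprime integers $p_j,q_j\ge2d+8$, with the $p_j$ distinct, and put $b_j=p_j+q_j$. In coordinates $J^1(\mathbb R/2\pi\mathbb Z)$ about $C_j$, let $k_j\subset\nu_j$ be the Legendrian knot with front
$$z=\delta\cos(b_jx/p_j),\qquad 0\le x\le2\pi p_j,$$
where $\delta$ is small. It winds $p_j$ times along the contact longitude of $C_j$ and $b_j$ times along the meridian. So it is the positive torus knot $T(p_j,q_j)$, with
$$\mathrm{tb}(k_j)=p_jq_j-p_j-q_j.$$
Let $U_j\subset\nu_j$ be a standard neighbourhood of $k_j$, identified with $U$. Let $R_j\subset U_j$ be the corresponding copy of $R$.

Define $M$ by removing each $H_j\sqcup U_j$ from $\Sigma_1\sqcup\Sigma_2$ and gluing in a copy of $Z$. Let $K_0\subset M$ be the image of $L$. Define $(M',K_0')$ in the same way from the $H_j'$ and $L'$. There are two useful descriptions of these pairs.

**(A)** $M$ is obtained from $\Sigma_1\sqcup\Sigma_2$ by attaching Weinstein 1- and 2-handles within the $H_j$ and $U_j$.

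**(B)** Cutting $(M,K_0)$ along the spheres $S_j=\partial B_j$ and capping gives
$$(\Sigma_1,\ L\cup R_1\cup R_2)\ \sqcup\ (\Sigma_2,\ R_3\cup R_4\cup R_5).$$
So $K_0$ is the Legendrian connected sum of these six knots. All their linking numbers vanish, and $\mathrm{tb}(K_0)=-1$.

The same descriptions hold for $M'$, with $H_j'$ and $L'$ in place of $H_j$ and $L$. Both manifolds are the tight $\#^4S^1\times S^2$. The complement of $S_1\cup\dots\cup S_4$ is connected, and $[\partial U_j]=\pm[S_j]$ in $H_2(M)$.

The exterior of $K_0$ is irreducible, with the following JSJ pieces:

- the composing space $Q$, which is $\nu$ minus $H$ and a neighbourhood of $L$, fibred by meridians of $K_0$;
- the complements of $\nu\cup\nu_1\cup\nu_2$ and of $\nu_3\cup\nu_4\cup\nu_5$;
- five cable spaces $\nu_j\setminus U_j$, of distinct orders $p_j$;
- five hyperbolic copies of $Z$.

Indeed, the fibres of neighbouring Seifert pieces do not match. The same holds for $K_0'$.

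## 5. The knots $K$ and $K'$

### 5.1 Making the two identifications agree

By Lemma 4.1, the maps $h_\pm$ induce contactomorphisms $M'\to M$, and $K_0$ is $\pm$-adjacent to $h_\pm(K_0')$ in $V_\pm^*$.

**Lemma 5.1.** *After precomposing $h_-$ with a contactomorphism of $(M',K_0')$, the diffeomorphisms $t_+h_+$ and $t_-h_-$ are isotopic as maps $(M',K_0')\to(M,K_0)$.*

*Proof.* It suffices to show that each twist in Lemma 4.1(3) is isotopic to a contactomorphism, through diffeomorphisms preserving $K_0'$. Call such a twist *realizable*.

All twists along $\partial H_j'$ and $\partial U_j$ are realizable by Lemma 3.2(a). The necessary basic slices exist because the hooks are stabilized and because $Z$ contains $U\setminus U_0$.

Twists along $\partial\nu'$, $\partial\nu_1$ and $\partial\nu_2$ in the fibre direction are realizable by cutting off the circle action.

Smoothly, the hooks are round meridians of $L'$ in $\nu'$. Rotating $\nu'$ about $L'$ shows that the meridional twist along $\partial\nu'$ is isotopic to a product of twists along the $\partial H_j'$. So it is realizable.

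It remains to treat the meridional twist along $\partial\nu_j$ for $j=1,2$. The group $T^2$ acts smoothly on $\nu_j$, and $k_j$ is an orbit of the subgroup with direction $(p_j,b_j)$. The first factor, $x\mapsto x+s$, acts by contactomorphisms. Measuring in full turns, we have
$$(p_j/b_j,\,0)+(0,1)=\tfrac1{b_j}(p_j,b_j).$$
So contact rotation through $p_j/b_j$ turns returns $k_j$ to itself. Up to sliding $k_j$ along itself, this loop of knots is homotopic to one negative meridional turn.

Cut off this contact rotation outside $\nu_j$. Follow it by a contact isotopy preserving $k_j$ that makes the resulting map the identity on $U_j$. We obtain a contactomorphism that is isotopic, fixing $U_j$, to the inverse meridional twist along $\partial\nu_j$ composed with a twist along $\partial U_j$. It extends by the identity to $M'$. Since twists along $\partial U_j$ are realizable, the proof is complete. ∎

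### 5.2 Returning to $S^3$

Choose a smooth oriented link $\Lambda=\Lambda_1\cup\dots\cup\Lambda_4$ in $M\setminus K_0$ such that $\Lambda_j$ meets $S_j$ once and misses $S_i$ for the other $i\le4$.

The set $V^*_\pm\setminus K_0$ is a collar in the complement of $K_0$. So $\Lambda$ has Legendrian realizations $\Lambda^\pm$ disjoint from $V_\pm^*$. By (F3), we may assume that $\Lambda^+$ and $\Lambda^-$ are Legendrian isotopic in $M\setminus K_0$.

The slide $t_\pm$ is the identity near $\Lambda^\pm$. By Lemma 5.1, the two Legendrian links
$$h_\pm^{-1}(\Lambda^\pm)=(t_\pm h_\pm)^{-1}(\Lambda^\pm)$$
are therefore isotopic as framed links in $M'\setminus K_0'$. Trivialize $\xi$ on $M'$. By (F3), the rotation numbers of corresponding components differ by even integers.

For $j\le4$, let $\rho_j$ be the contactomorphism of Lemma 3.2(b) in the $j$-th copy of $Z$. It changes the rotation number of the $j$-th component by $\pm2$ and leaves the others unchanged. Precompose $h_-$ with powers of the $\rho_j$ so that the rotation numbers agree. This affects neither the adjacency nor Lemma 5.1. After stabilizing $\Lambda^+$ and $\Lambda^-$ equally, (F3) gives:

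$(*)$ *$\Lambda^+$ and $\Lambda^-$ are Legendrian isotopic in $M\setminus K_0$, and $h_+^{-1}(\Lambda^+)$ and $h_-^{-1}(\Lambda^-)$ are Legendrian isotopic in $M'\setminus K_0'$.*

The exterior $X$ of $K_0\cup\Lambda$ is irreducible, since the exterior of $K_0$ is irreducible and no $\Lambda_j$ lies in a ball. It has several boundary tori, so they are incompressible.

Let $J_0$ be the left-handed trefoil. Choose four other distinct negative torus knots $J_1,\dots,J_4$ whose exteriors are not JSJ pieces of $X$. Fix Legendrian representatives of these knots, and tie $J_0\#J_j$ locally into the $j$-th component of each link in $(*)$. The Legendrian isotopies in $(*)$ persist.

Now perform Legendrian surgery on these links. The four components have dual spheres $S_1,\dots,S_4$, so the result is a Stein fillable $S^3$, hence the standard one. **Let $K$ and $K'$ be the images of $K_0$ and $K_0'$.** By $(*)$, they do not depend on which sign is used.

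*Proof of parts (1) and (2) of the Theorem.* The solid torus $V^*_\pm$ survives surgery on the link with sign $\pm$. So for each sign, $K$ is $\pm$-adjacent to a knot Legendrian isotopic to $K'$. In particular, $K$ and $K'$ are smoothly isotopic. Proposition 3.1 now gives (2).

By description (A), the final $S^3$ bounds a Weinstein domain built from two 4-balls, with $K=L$ bounding a Lagrangian disc in the first. This domain is deformation equivalent to the standard ball [CE, Theorem 16.6]. The same applies to $K'$, which gives (1). ∎

*Proof of part (3).* Use the sign that Proposition 3.1 assigns to Legendrian surgery, and transport the construction by the map $u$ from the proof of Lemma 4.1. The standard ball is then written as $B^4\cup\mathcal H$, where $\partial B^4=\Sigma_1$ and the remaining handles $\mathcal H$ are attached away from $V^0$. In this description $K=L$ and $K'=L'$.

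Let $W_L$ and $W_{L'}$ be the traces of $L$ and $L'$ on the first $B^4$. Changing the order of attachment, the traces of $K$ and $K'$ are $W_L\cup\mathcal H$ and $W_{L'}\cup\mathcal H$. Proposition 3.1 gives a contactomorphism $\psi:\partial W_L\to\partial W_{L'}$ that matches the attaching data of $\mathcal H$.

Since $L$ and $L'$ are Legendrian isotopic in $\Sigma_1$, there is also a deformation equivalence $W_L\to W_{L'}$. Its boundary map differs from $\psi$ by a contactomorphism of the standard $\mathbb{RP}^3$. Every such contactomorphism is contact isotopic to the identity [Min, Theorem 1.1]. So the deformation equivalence extends over $\mathcal H$. ∎

## 6. $K$ and $K'$ are inequivalent

We undo the construction in three steps and recover the cyclic order of $L,C_1,C_2$.

### 6.1 Recovering $(M,K_0)$

**Proposition 6.1.** *If $(S^3,K)$ and $(S^3,K')$ are equivalent, then so are $(M,K_0)$ and $(M',K_0')$.*

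*Proof.* The exterior of $K$ is obtained from $X$ by attaching, for each $j\le4$, a composing space with three boundary tori together with the exteriors of $J_0$ and $J_j$. The fibre of this composing space is the meridian of both $J_0$ and $J_j$. By the choice of the $J_j$, the exterior of $J_j$ occurs exactly once as a JSJ piece. The same holds for $K'$, so an equivalence matches these pieces up to smooth isotopy.

A *state* is a submanifold
$$W=S^3\setminus\operatorname{int}(X_1\cup\dots\cup X_4)$$
with convex boundary, where the $X_j$ are obtained from these four pieces by an isotopy in $S^3\setminus K$. A state is *simple* if each boundary torus has two dividing curves of integer slope. The *closure* of a simple state is obtained by gluing a standard solid torus to each $\partial X_j$, with its meridian glued to the meridian of $J_j$. It is a closed contact manifold containing $K$.

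(i) *Every state lies in a simple state.* Apply (F5) to each solid torus $S^3\setminus\operatorname{int}X_j$.

(ii) *Every state contains a simple state.* Apply (F5) to the complement of the copy of the exterior of $J_0$ next to $X_j$. This gives a Legendrian meridian of $J_0$ in $W\setminus K$ with twisting $-1$. It cobounds an annulus in $W\setminus K$ with a meridional ruling curve of $\partial X_j$.

Make the annulus convex. If the ruling curve meets the dividing set of $\partial X_j$ more than twice, the annulus contains a bypass for $\partial X_j$. Attaching it shrinks $W$ and lowers that intersection number. Repeat until the number is two for each $j$.

(iii) *Nested simple states $W\subset W^+$ have contactomorphic closures, as pairs with $K$.* In the closure of $W^+$, each component of the complement of $W$ is a solid torus with two longitudinal dividing curves. It embeds in the union of the standard solid torus $S^3\setminus\operatorname{int}X_j^+$ and the added standard solid torus. That union is the tight $S^1\times S^2$. So the component is tight, hence standard, and (F1) applies.

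By (i)–(iii), all simple states containing a given state $W$ have contactomorphic closures. This assigns a contact pair to every state, and nested states receive the same pair. By (F2), all states receive the same pair.

One simple state is the complement in $M$ of standard neighbourhoods of the Legendrian knots $\Lambda_j^+\#J_0$. Indeed, tying in $J_j$ and performing the surgery both take place inside these neighbourhoods. The closure of this state is $(M,K_0)$. Likewise, the pair assigned to the states of $K'$ is $(M',K_0')$. An equivalence carries states to states and closures to closures, which proves the proposition. ∎

### 6.2 Recovering the link

**Proposition 6.2.** *Suppose $(M,K_0)$ and $(M',K_0')$ are equivalent. Then there is an equivalence of $\Sigma_1\sqcup\Sigma_2$ taking $L$ to $L'$ and each $R_j$ to itself. It preserves the coorientation on both spheres or reverses it on both.*

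*Proof.* Write $Q=F\times S^1$, where $F$ is a disc with six holes whose outer boundary corresponds to $K_0$. An arc in $F$ with both ends on the outer boundary gives a vertical annulus, and hence a sphere meeting $K_0$ twice.

A *system* is a union of disjoint standard convex spheres that is isotopic, preserving $K_0$, to the spheres of a family of disjoint arcs leaving at most one hole in each complementary region. For example, $S_1\cup\dots\cup S_5$ is a system.

Cut along a system and cap off, using (F4). The six regions containing holes give a Legendrian link in two tight 3-spheres, of the smooth type in (B). Call it the *cut link*. Each other region gives a Legendrian unknot in a separate tight $S^3$.

All the resulting knots are slice, so each has $\mathrm{tb}+1\le0$. By additivity, the sum of these numbers is $\mathrm{tb}(K_0)+1=0$. So every one of the knots has $\mathrm{tb}=-1$.

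Consequently, if one system is contained in another, their cut links differ only by connected sums with the standard unknot, and are contactomorphic. By (F2), isotopic systems are joined by a sequence in which consecutive systems are disjoint and parallel. The union of two consecutive systems is again a system. Thus the cut link depends only on the isotopy class of the system.

Call an arc a *lasso* if it cuts off exactly one hole. Five disjoint lassos about different holes give a system, and can be completed by a sixth lasso. The braid group acts transitively on isotopy classes of such six-lasso families, and families that differ by one Hurwitz move share five lassos. So all five-lasso systems have the same cut link.

An equivalence $(M,K_0)\to(M',K_0')$ matches the composing spaces and their fibrations up to isotopy. It therefore pulls the five standard spheres of $M'$ back to a five-lasso system in $M$, and induces an equivalence of the cut links.

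The cable spaces have distinct orders, so the labels $R_j$ are preserved. Since $M$ is connected, the effect on the coorientation is the same on both spheres. ∎

### 6.3 Recovering the fibres $C_j$

We treat the two spheres together. Let $(\Sigma,\mathcal L)$ be either $(\Sigma_1,L\cup R_1\cup R_2)$ or $(\Sigma_2,R_3\cup R_4\cup R_5)$. In the second case, omit $L$ throughout.

A *configuration* is a family of convex solid tori $\widetilde U_j\supset R_j$ obtained from the $U_j$ by a smooth ambient isotopy fixing $\mathcal L$. Let $s_j$ be the slope of $\widetilde U_j$, measured against the contact framing of $k_j$. A *set of axes* for the configuration is a family of Legendrian unknots $\widetilde C_j$ with $\mathrm{tb}=-1$ such that a smooth ambient isotopy fixing $\mathcal L$ carries all the $U_j$ and $C_j$ to the $\widetilde U_j$ and $\widetilde C_j$.

**Lemma 6.3.** *If a configuration has all $s_j\ge-d-1$, then it has all $s_j>-d$, and it has a set of axes.*

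*Proof.* Fix $j$ and drop it from the notation. We work inside the image of $\nu_j$ under the ambient isotopy, so the constructions for different $j$ are disjoint from one another and from $L$.

Let $V_0$ be a convex solid torus about the image of $C_j$. Let $U^+\supset\widetilde U$ be a concentric convex solid torus disjoint from $V_0$. Join them by a convex cabling annulus $A$ whose boundary consists of ruling curves. On $\partial V_0$ the boundary of $A$ has class $\gamma=p\lambda+q\mu$, where $\lambda$ is the Seifert longitude. On $\partial U^+$ it has Seifert slope $pq$.

By the Bennequin inequality, the Seifert slope of $U^+$ is less than $pq-p-q+1$. The slope of $V_0$ is negative. So both boundary curves of $A$ meet the dividing sets in more than two points.

Choose $V_0$ and $U^+$ to minimize the total number of these intersections. A boundary-parallel dividing arc on $A$ would give a bypass that thickens one of the solid tori and lowers this number. So the dividing set of $A$ consists of $2n$ arcs joining its two boundary components, for some $n$.

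Let $V_1$ be the union of $V_0$, $U^+$ and a neighbourhood of $A$, with edges rounded. It is an unknotted solid torus concentric with $V_0$. For $i=0,1$, write the class of half the dividing set of $\partial V_i$ as $\alpha_i\lambda-\beta_i\mu$. By (F1), $\alpha_i,\beta_i\ge1$. Let $2x\ge2$ be the geometric intersection number of the dividing set of $\partial U^+$ with its meridian.

The dividing set of $\partial V_1$ is obtained by cutting those of $\partial V_0$ and $\partial U^+$ along $\partial A$ and joining them across two copies of $A$. Edge rounding contributes a total shift by one pair of arcs. Therefore
$$q\alpha_i+p\beta_i=n,\qquad(\alpha_1\lambda-\beta_1\mu)-(\alpha_0\lambda-\beta_0\mu)=y\gamma,\qquad|y|=|x\pm1|.$$

The Seifert slope of $U^+$ is $pq-n/x$, and it is at least that of $\widetilde U$. Hence
$$n/x\le p+q+d+1.\tag{6.1}$$

Suppose $y\ne0$. Then one of the $\alpha_i$ exceeds $|y|p$, so $n>|y|pq$. Also $x\le|y|+1\le2|y|$. So $n/x>pq/2$, which contradicts (6.1) because $p,q\ge2d+8$.

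Thus $y=0$ and $x=1$. Now (6.1) reads $q\alpha_0+p\beta_0\le p+q+d+1$, which forces $\alpha_0=\beta_0=1$. So $V_0$ is the standard neighbourhood of an unknot with $\mathrm{tb}=-1$. This is the required axis.

Since $x=1$, the solid torus $U^+$ is standard. Hence $\widetilde U$ lies in a concentric standard solid torus of slope $\lceil s\rceil$. That torus contains $R_j$, which has $\mathrm{tb}=-1$. Lemma 4.2 gives $\lceil s\rceil>-d$, so $s>-d$. ∎

**Lemma 6.4.** *For a configuration with all $s_j>-d$, the labelled Legendrian isotopy class of $L\cup\bigcup_j\widetilde C_j$ does not depend on the set of axes.*

*Proof.* By (F1), $\widetilde U_j$ has a Legendrian core $\kappa_j$ with
$$\mathrm{tb}(\kappa_j)\ge p_jq_j-p_j-q_j-d.$$
Given a set of axes, choose disjoint solid tori $P_j$ with cores $\widetilde C_j$, avoiding $L$, such that $\kappa_j$ lies on $\partial P_j$ as a $(p_j,q_j)$-curve. The twisting of $\kappa_j$ along $\partial P_j$ is $\mathrm{tb}(\kappa_j)-p_jq_j<0$. So we can make $\partial P_j$ convex while fixing $\kappa_j$.

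Consider any convex Heegaard torus containing $\kappa_j$ in this way. If half of its dividing set has class $\alpha\lambda-\beta\mu$, then $\alpha,\beta\ge1$ and
$$q_j\alpha+p_j\beta\le p_jq_j-\mathrm{tb}(\kappa_j)\le p_j+q_j+d.$$
Thus $\alpha=\beta=1$, and the solid torus it bounds is standard of slope $-1$. In particular, $\widetilde C_j$ is the Legendrian core of $P_j$, in the sense of (F1).

The annuli $\partial P_j\setminus\kappa_j$ are the cabling annuli in the exterior of $L\cup\bigcup\kappa_j$, and are unique up to isotopy. So for two sets of axes we may choose the families $P_j$ to be isotopic, in the complement of $L$, relative to a neighbourhood of the $\kappa_j$.

By (F2), the two families are joined by a sequence of families of solid tori with convex boundaries containing the $\kappa_j$, in which consecutive solid tori are nested. All of these are standard of slope $-1$. By (F1), two nested ones have Legendrian isotopic cores inside the larger one. Concatenating these isotopies proves the lemma. ∎

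**Proposition 6.5.** *Let $\varphi$ be an equivalence as in Proposition 6.2. As labelled unoriented links, $(L,C_1,C_2)$ is Legendrian isotopic to $\varphi^{-1}(L',C_1,C_2)$, and $(C_3,C_4,C_5)$ is Legendrian isotopic to $\varphi^{-1}(C_3,C_4,C_5)$.*

*Proof.* By uniqueness of the JSJ decomposition and of the Seifert fibrations of cable spaces, the $\varphi^{-1}(U_j)$ form a configuration with axes $\varphi^{-1}(C_j)$. Use (F2) to join the $U_j$ to this configuration, one bypass at a time.

The initial slopes are $0$. A bypass either preserves a slope or replaces it by a Farey neighbour, which cannot be meridional. So it changes a slope by at most $1$. By Lemma 6.3 and induction, every configuration in the sequence has all $s_j>-d$ and has a set of axes.

Consecutive configurations are nested, and axes for the larger are also axes for the smaller. By Lemma 6.4, the Legendrian isotopy class of $L\cup\bigcup\widetilde C_j$ is constant along the sequence. ∎

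### 6.4 Conclusion

*Proof of part (4) of the Theorem.* Suppose $(S^3,K)$ and $(S^3,K')$ are equivalent. Propositions 6.1 and 6.2 give an equivalence $\varphi$ of $\Sigma_1\sqcup\Sigma_2$.

By Proposition 6.5, on $\Sigma_2$ it is contact isotopic to an equivalence preserving each of $C_3,C_4,C_5$. By Lemma 2.1, it preserves the coorientation on $\Sigma_2$, and hence also on $\Sigma_1$.

On $\Sigma_1$ it is contact isotopic to a map taking $(L,C_1,C_2)$ to $(L',C_1,C_2)$. These triples have opposite cyclic orders, which contradicts Lemma 2.1.

Finally, there are infinitely many choices of $J_1$, and its exterior is a JSJ piece of the exterior of $K$. So the construction gives infinitely many smooth knot types. ∎
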